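\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\kb}[1]{|{#1}\rangle\!\langle{#1}|}
\newcommand{\kbt}[2]{|{#1}\rangle\!\langle{#2}|}
\newcommand{\bkt}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Post-Hartree-Fock Calculation in the Complete Basis Set is BQP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard proposal for quantum computational chemistry solves the Hartree-Fock problem classically and obtains the correlation energy by quantum phase estimation. We prove that this second stage is BQP-complete for the molecular Hamiltonian itself, with point nuclei of unit charge and no basis-set restriction. It remains hard at chemical accuracy when the ground state is a gapped singlet and the Hartree-Fock state has fidelity arbitrarily close to one with it. For such molecules, even estimating the correlation energy within a constant factor is BQP-hard. The proof rests on a universality theorem. Every full configuration interaction Hamiltonian with real orbitals is, up to scale and a small error, the low-energy part of a molecule with polynomially many protons, by a map that sends Slater determinants to Slater determinants.
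\end{abstract}

\section{Introduction} \label{sec:intro}
Computational chemistry has long divided the electronic structure problem into two stages. The Hartree-Fock (HF) method finds the best Slater determinant, and a post-HF method recovers the rest of the energy, the \textit{correlation energy}. In 2005, Aspuru-Guzik \textit{et al.} proposed to hand the second stage to a quantum computer by applying quantum phase estimation (QPE) to the HF state~\cite{AG}. Shikano \textit{et al.}~\cite{Shikano} assessed this scheme. They pointed out that it relies on a high overlap between the HF state and the ground state, and that it returns a full configuration interaction (FCI) energy, which still carries the basis-set error. Its advantage over conventional computers was left as an expectation. That expectation has been questioned~\cite{Lee}, and a high overlap is precisely the situation in which conventional methods do best. Recent work on weakly correlated molecules accordingly aims at a polynomial speedup~\cite{Leimkuhler}.

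Complexity theory has approached the question from two sides, as listed in Table~\ref{table:known}. Without an initial state, the problem is QMA-hard. This was shown with designed magnetic fields~\cite{SV}, then in a supplied basis~\cite{OGorman}, and in 2026 for unit nuclei in the continuum~\cite{OpenAI}. Such instances are presumably beyond quantum computers too. With an initial state, the problem for local qubit Hamiltonians is BQP-complete~\cite{GL,Cade}, that is, exactly as hard as quantum computation. Ref.~\cite{Cade} then posed the following task:
\begin{quote}
An important next step would be to show BQP-hardness for the specific types of fermionic Hamiltonians which are currently being studied in the quantum chemistry literature.
\end{quote}
Waite \textit{et al.}~\cite{Waite} did this for the Fermi-Hubbard model with encoded subset states, and left the case of Gaussian initial states, which include determinants, open for that model. To our knowledge, no BQP-hardness result covers the ground state of a molecule started from its own HF state, even in a finite basis.

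\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
\hline
Ref. & Hamiltonian & Initial state & Result \\ \hline
\cite{OGorman} & Coulomb, supplied basis & none & QMA-complete \\
\cite{OpenAI} & Coulomb, complete basis & none & QMA-hard \\
\cite{GL,Cade} & local qubit terms & (encoded) subset state & BQP-complete \\
\cite{Waite} & Fermi-Hubbard & encoded subset state & BQP-complete \\
Theorem~\ref{thm:main} & Coulomb, complete basis & HF state & BQP-complete \\ \hline
\end{tabular}
\caption{Complexity of the ground-state energy.}
\label{table:known}
\end{table}

The aim of this paper is to prove such a result in the complete basis set. The reductions of Refs.~\cite{SV,OGorman,OpenAI} pass through the antiferromagnetic Heisenberg model and give no control over the HF state. We instead place the active orbitals in a highly degenerate shell of a single harmonic well, above a filled core. All one- and two-electron integrals can then be prescribed at first order, so determinants and their energies are preserved.

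Several tools are borrowed. Ref.~\cite{OpenAI} already uses a dilation that makes unit nuclei weak, a displaced lattice of nuclei on a uniform background, and separate error bounds for smooth and for arbitrary orbitals. Prescribing a matrix by perturbing a degenerate eigenspace goes back to Colin de Verdi\`ere~\cite{CdV}, and our quantitative version is a variant of spin tomography~\cite{DAriano}. The clock is that of Feynman and Kitaev~\cite{KSV}, and reading a computation from an inverse matrix is the idea of Ref.~\cite{HHL}.

Table~\ref{table:org} shows the plan of the paper. We use atomic units. The letters $C$ and $c$ denote positive absolute constants, and BQP is understood as a class of promise problems.

\begin{table}[t]
\centering
\begin{tabular}{|r|l|}
\hline
Sec.~\ref{sec:problem} & Problem setting and the two theorems \\ \hline
Sec.~\ref{sec:univ} & FCI Hamiltonian $\to$ molecule \\ \hline
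Sec.~\ref{sec:circuit} & Quantum circuit $\to$ FCI Hamiltonian \\ \hline
Sec.~\ref{sec:HF} & HF state and correlation energy (hardness) \\ \hline
Sec.~\ref{sec:qpe} & QPE without a basis-set error (membership) \\ \hline \hline
Sec.~\ref{sec:conclusion} & Conclusion \\ \hline
\end{tabular}
\caption{Plan of the paper.}
\label{table:org}
\end{table}

\section{Problem Setting of Post-Hartree-Fock Calculation} \label{sec:problem}
\subsection{Electronic Hamiltonian and correlation energy}
For clamped protons at $\vec X_1,\dots,\vec X_{N_{nucl}}$, the Hamiltonian of $N_e$ electrons is
\begin{equation}
H_e=\sum_{i=1}^{N_e}\Big(-\frac12\nabla_i^2-\sum_{I=1}^{N_{nucl}}\frac1{|\vec x_i-\vec X_I|}\Big)+V_{ee},\qquad V_{ee}=\sum_{i<j}\frac1{|\vec x_i-\vec x_j|}.
\end{equation}
It acts on the whole space $\bigwedge^{N_e}(L^2(\mathbb R^3)\otimes\mathbb C^2)$. Let $E_0$ be its ground-state energy. Let $E_{HF}$ be the infimum of the energy over all Slater determinants, with no restriction on the spin orbitals. The correlation energy is $E_{corr}=E_{HF}-E_0\ge0$. We write $\chi_n$ for the normalized Hermite functions.

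\begin{tcolorbox}[title=Post-HF problem]
\textit{Input}, of length $\mathcal N$: rational proton positions, a determinant $\Phi$, and rational thresholds with $E_b-E_a\ge1.6$ mhartree (chemical accuracy). The spin orbitals of $\Phi$ are, up to normalization, rational combinations of the functions $\chi_i(x/\lambda)\chi_j(y/\lambda)\chi_k(z/\lambda)$ with either spin. The degrees, the rational width $\lambda$, and $1/\lambda$ are at most $\mathcal N$.

\textit{Promise}: $H_e$ has a ground state $\Psi_0$ with $|\bkt{\Phi}{\Psi_0}|^2\ge1/\mathcal N$, and either $E_0\le E_a$ (yes) or $E_0\ge E_b$ (no).

\textit{Task}: decide which case holds.
\end{tcolorbox}

\begin{theorem} \label{thm:main}
The post-HF problem is BQP-complete under deterministic polynomial-time many-one reductions. For each fixed $\delta\in(0,1/2]$, the reduction can be chosen so that it also outputs a number $\Theta\ge1$ and the following hold.
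\begin{enumerate}
\item The ground state is a nondegenerate singlet, at least one hartree below the rest of the spectrum.
\item $\Phi$ is a closed-shell determinant and $\bra\Phi H_e\ket\Phi-E_{HF}\le\delta\Theta$. Every determinant whose energy is at most that of $\Phi$, in particular every HF minimizer, has fidelity at least $1-\delta$ with $\Psi_0$.
\item $E_{corr}\ge\Theta/\delta$ in the yes case, and $E_{corr}\le\Theta$ in the no case.
\end{enumerate}
\end{theorem}

\subsection{FCI Hamiltonians and precision criteria}
For spin-independent one-electron operators $A$ and $B$, put
\begin{equation}
\hat A=\sum_iA^{(i)},\qquad [A|B]=\sum_{i\ne j}A^{(i)}B^{(j)},
\end{equation}
where $A^{(i)}$ acts on electron $i$. An \textit{FCI Hamiltonian} for $\nu$ electrons in $M$ spatial orbitals is an operator
\begin{equation} \label{fci}
H=\hat h+\frac12\sum_{m=1}^K[B_m|B_m],
\end{equation}
with real symmetric $M\times M$ matrices $h,B_1,\dots,B_K$. The two-electron integrals of real orbitals form a positive semidefinite matrix, so a Cholesky decomposition brings every molecular Hamiltonian in a real basis to this form.

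We compare Hamiltonians by a simple variant of the simulations of Ref.~\cite{CMP}. Let $H$ act on a finite-dimensional space, and let $\cV$ be an isometry from that space into the space of $\tilde H$. We say that $\tilde H$ \textit{$(\epsilon,\Gamma)$-reproduces} $H$ through $\cV$ if, as quadratic forms,
\begin{equation} \label{rep}
\cV^\dagger\tilde H\cV\le H+\epsilon,\qquad \tilde H\ge\cV(H-\epsilon)\cV^\dagger+\Gamma(1-\cV\cV^\dagger).
\end{equation}
By the min-max principle, the eigenvalues of $H$ below $\Gamma-\epsilon$ then agree with the lowest eigenvalues of $\tilde H$ within $\epsilon$. Substitution shows that an $(\epsilon_1,\Gamma)$-reproduction of an $(\epsilon_2,\Gamma)$-reproduction is an $(\epsilon_1+\epsilon_2,\Gamma-\epsilon_1)$-reproduction. Changing $H$ or $\tilde H$ by an operator of norm $\epsilon_1$ costs no more than this.

\begin{theorem} \label{thm:univ}
Let $H$ be given by Eq.~(\ref{fci}), and let the integer $L\ge2$ bound $M$, $K$, $\|h\|$, and all $\|B_m\|$. In time polynomial in $L$ and the input length, one can compute distinct rational proton positions and an electron number $N_e$ such that
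\[
(H_e-E_*)/S\quad\text{$(1/L,L)$-reproduces}\quad H .
\]
The numbers $E_*$ and $S\ge L$ can be computed to any inverse polynomial accuracy. The isometry adds a fixed doubly occupied core and replaces the $M$ orbitals by real orthonormal orbitals. All these orbitals are computed in the input format above.
\end{theorem}

We will repeatedly use a form of the projection lemma~\cite{KKR}. The \textit{compression} of $\tilde H$ to the range of a projector $\Pi$ is $\Pi\tilde H\Pi$ restricted to that range, and $\Pi^\perp=1-\Pi$.

\begin{lemma} \label{lem:proj}
If $\Pi$ has finite rank, $\|\Pi^\perp\tilde H\Pi\|\le\beta$, and $\Pi^\perp\tilde H\Pi^\perp\ge(\Gamma+\beta^2/\epsilon)\Pi^\perp$, then $\tilde H$ $(\epsilon,\Gamma)$-reproduces its compression. In particular, this holds for $\tilde H=Q+Y$ if $Q\Pi=0$ and $Q\ge(\Gamma+\|Y\|+\|Y\|^2/\epsilon)\Pi^\perp$.
\end{lemma}
\begin{proof}
The cross term is at most $2\beta\|\Pi u\|\|\Pi^\perp u\|\le\epsilon\|\Pi u\|^2+(\beta^2/\epsilon)\|\Pi^\perp u\|^2$.
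\end{proof}

\section{Mapping an FCI Hamiltonian to a Molecule} \label{sec:univ}
This section proves Theorem~\ref{thm:univ}. Put $\epsilon=1/(10L)$ and $\Gamma=2L$. The symbol $\poly$ denotes a quantity bounded by a fixed polynomial in $L$.

Every number needed below follows from integrals in at most six dimensions and from linear algebra with polynomial condition numbers. Apart from the Coulomb singularity, the integrands have polynomially bounded derivatives, and they are negligible outside a ball of polynomial radius. Quadrature therefore gives any inverse polynomial accuracy in polynomial time.

\subsection{Two-electron integrals}
Let $\cS_n$ be the real span of $\chi_i(x)\chi_{n-i}(y)\chi_0(z)$ for $0\le i\le n$, and put $R=\sqrt{2n+1}$.

\begin{lemma} \label{lem:two}
One can compute $n\le\poly$, orthonormal $\varphi_1,\dots,\varphi_M\in\cS_n$, and numbers $s$ and $e$ with $s,1/s,|e|\le\poly$, such that the compression $V_{act}$ of $V_{ee}$ to $\nu$ electrons in these orbitals obeys
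\[
\Big\|\frac{V_{act}-e}{s}-\frac12\sum_m[B_m|B_m]\Big\|\le\epsilon .
\]
\end{lemma}
\begin{proof}
We use the scaled Coulomb inner product and its norm,
\[
(f,g)_*=R\iint\frac{f(\vec x)g(\vec x')}{|\vec x-\vec x'|}\,d\vec x\,d\vec x',\qquad\|f\|_*^2=(f,f)_* .
\]
Take $J=\lfloor R^{1/5}\rfloor$, with $n$ so large that $J>2K$ and $R\ge10K$. For $\theta_j=\pi j/J$ and $0\le j<J$, define the rod-shaped orbitals
\[
\psi_j=\chi_n(x\cos\theta_j+y\sin\theta_j)\,\chi_0(y\cos\theta_j-x\sin\theta_j)\,\chi_0(z)\in\cS_n .
\]
They satisfy $\bkt{\psi_j}{\psi_l}=\cos^n(\theta_j-\theta_l)$. Put $\rho_j=\psi_j^2$. The classical estimate
\[
\chi_n(t)^2\le C\big(n^{1/3}+|t^2-R^2|\big)^{-1/2}\qquad(t\in\mathbb R)
\]
\cite[Sec.~1.5]{Thangavelu} gives $\chi_n^2\le C$ everywhere, $\chi_n^2\le C/R$ on $|t|\le R/2$, and $\int\chi_n^4\le C(\log R)/R$.

\textit{Step 1: $\|\rho_j\|_*\le C\log R$.} Let $F$ be the Fourier transform of $\chi_n^2$. Integrating the Coulomb kernel over the two transverse momenta gives
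\[
\|\rho_j\|_*^2\le CR\int|F(k)|^2\log(2+1/|k|)\,dk .
\]
Use $|F|\le1$ for $|k|\le1/R$, and Plancherel's theorem with the bound on $\int\chi_n^4$ elsewhere.

\textit{Step 2: $\|\psi_j\psi_l\|_*\le CJ/\sqrt R$ for $j\ne l$.} Let $t$ and $t'$ be the in-plane transverse coordinates of the two rods. The Jacobian of $(x,y)\mapsto(t,t')$ is $|\sin(\theta_j-\theta_l)|\ge2/J$, and $x^2+y^2\le J^2(t^2+t'^2)/2$. If $x^2+y^2\le R^2/4$, the two factors $\chi_n$ have product at most $C/R$. Otherwise $e^{-(t^2+t'^2)/4}\le e^{-R^2/8J^2}\le C/R$. In both cases
\[
|\psi_j\psi_l|\le(C/R)\,e^{-(t^2+t'^2)/4-z^2},
\]
so $\|\psi_j\psi_l\|_{6/5}\le CJ/R$. The Hardy-Littlewood-Sobolev inequality $\|f\|_*^2\le CR\|f\|_{6/5}^2$ gives the claim.

\textit{Step 3: orthogonal channels.} Define
\[
\tilde\rho_m=\frac1J\sum_j\cos(2m\theta_j)\rho_j,\qquad\kappa_m=\|\tilde\rho_m\|_*^2\qquad(0\le m\le K).
\]
The matrix $(\rho_j,\rho_l)_*$ is symmetric and circulant, so the $\tilde\rho_m$ are mutually orthogonal. We claim that $\kappa_m\ge c/m^2$ for $m\ge1$. With $\phi$ the azimuthal angle, take the test function
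\[
u=R^{-2}(x^2+y^2)\cos(2m\phi)\,e^{-|\vec x|^2/R^2},\qquad\int|\nabla u|^2\le Cm^2R .
\]
Since $\rho_0$ is even in $y$, we have $\int\rho_ju=\cos(2m\theta_j)\int\rho_0u$, and hence $\int\tilde\rho_mu=\frac12\int\rho_0u$. Now use $(x^2+y^2)\cos2m\phi\ge x^2-2m^2y^2$, the bound $e^{-t}\ge1-t$, and the moments $\int t^2\chi_n^2=R^2/2$ and $\int t^4\chi_n^2=3(R^4+1)/8$. They give
\[
\int\rho_0u\ge\frac18-\frac{m^2+1}{R^2}\ge\frac1{10}.
\]
By Poisson's equation and the Cauchy-Schwarz inequality, $4\pi R\,|\int fu|^2\le\|f\|_*^2\int|\nabla u|^2$. The claim follows with $f=\tilde\rho_m$.

\textit{Step 4: target densities.} By Step 3, there is $\tau=c/L^3$, independent of $n$, such that
\[
D_j=1+\tau\sum_{m=1}^K\kappa_m^{-1/2}\cos(2m\theta_j)B_m
\]
lies between $1/2$ and $3/2$. The average of the $D_j$ is the identity. The functions $F_{pq}=J^{-1}\sum_j(D_j)_{pq}\rho_j$ have $\|F_{pq}\|_*\le C\log R$. By orthogonality of the channels,
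\begin{equation} \label{target}
(F_{pq},F_{p'q'})_*=\kappa_0\delta_{pq}\delta_{p'q'}+\tau^2\sum_m(B_m)_{pq}(B_m)_{p'q'}.
\end{equation}

\textit{Step 5: orbitals.} We choose $f_j\in\mathbb R^M$ among the $M$ columns of $\sqrt M\,D_j^{1/2}$. The average of $f_jf_j^T$ over these choices is $D_j$. Consider
\[
\xi_j=J^{-1}(f_jf_j^T-D_j)\otimes(\rho_j\oplus1),
\]
with the Hilbert-Schmidt norm on the first factor and the norm $(\|\cdot\|_*^2+|\cdot|^2)^{1/2}$ on the second. It has mean zero over the choices and norm at most $CM(\log R)/J$. We can thus choose the $f_j$ one after another so that $\xi_j$ has a nonpositive inner product with $\sum_{l<j}\xi_l$, up to a negligible rounding error. Then $\|\sum_j\xi_j\|\le CM(\log R)/\sqrt J$.

Put $\varphi'_p=J^{-1/2}\sum_j(f_j)_p\psi_j$. The terms $j\ne l$ in $\varphi'_p\varphi'_q$ have total norm at most $CMJ^2/\sqrt R$ by Step 2, and their contribution to the overlap matrix is exponentially small in $n/J^2$. Therefore
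\[
\|\varphi'_p\varphi'_q-F_{pq}\|_*+|\bkt{\varphi'_p}{\varphi'_q}-\delta_{pq}|\le CMR^{-1/10}\log R .
\]
Multiplying by the inverse square root of the overlap matrix gives orthonormal orbitals $\varphi_p$. For $R$ a sufficiently large power of $L$, the integrals $(\varphi_p\varphi_q,\varphi_{p'}\varphi_{q'})_*$ differ from Eq.~(\ref{target}) by at most $CM^3R^{-1/10}\log^3R$.

Set $s=\tau^2/R$ and $e=\kappa_0\nu(\nu-1)/(2R)$. Passing from entries to the operator norm costs a factor $\nu^2M^2$. The error in the lemma is thus at most $CL^{13}R^{-1/10}\log^3R$, which is below $\epsilon/2$ for some $n\le\poly$. Finally, round the coefficients of the $\varphi_p$ finely and orthogonalize them in rational arithmetic.
\end{proof}

\subsection{One-electron integrals}
A local potential can produce any one-electron matrix on $\cS_n$.

\begin{lemma} \label{lem:one}
For every real symmetric operator $A$ on $\cS_n$, one can compute a real smooth function $w(x,y)$ whose compression to $\cS_n$ is $A$. The function and its derivatives up to second order are bounded by $\|A\|$ times a polynomial in $n$.
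\end{lemma}
\begin{proof}
We drop the factor $\chi_0(z)$. For real symmetric $B$, let $\rho_B(x,y)$ be the diagonal of its integral kernel. We show that
\begin{equation} \label{frame}
\|\rho_B\|_2^2\ge\frac{\|B\|_{HS}^2}{2\pi(n+1)^2}.
\end{equation}
This suffices. The map $\mathcal G$ that sends $B$ to the compression of $\rho_B$ is symmetric, with $\mathrm{tr}(B\,\mathcal GB)=\|\rho_B\|_2^2$. It is therefore invertible with $\|\mathcal G^{-1}\|\le2\pi(n+1)^2$, and we take $w=\rho_{\mathcal G^{-1}A}$. The derivative bounds follow from those of the Hermite functions.

Let $N_\theta$ count the oscillator quanta along the direction $\theta$. On $\cS_n$ it has the simple eigenvalues $m=0,\dots,n$, with projectors $\Pi_{\theta,m}$. For $\vec k$ along $\theta$, the operator $e^{-i\vec k\cdot\vec x}$ preserves the quanta perpendicular to $\theta$. Its compression is therefore $\sum_me^{-k^2/4}\mathrm L_m(k^2/2)\Pi_{\theta,m}$, where $\mathrm L_m$ is the Laguerre polynomial. These coefficients are orthonormal for the measure $k\,dk$. Plancherel's theorem gives
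\begin{equation} \label{planch}
\|\rho_B\|_2^2=\frac1{(2\pi)^2}\int_0^{2\pi}\sum_m(\mathrm{tr}\,B\Pi_{\theta,m})^2\,d\theta .
\end{equation}
The sum is the squared norm of the projection of $B$ onto the operators that commute with $N_\theta$.

The complexified shell carries spin $n/2$, with generators
\[
\Sigma_1=\frac{a_x^\dagger a_x-a_y^\dagger a_y}2,\qquad\Sigma_2=\frac{a_x^\dagger a_y+a_y^\dagger a_x}2,\qquad\Sigma_3=\frac{a_x^\dagger a_y-a_y^\dagger a_x}{2i},
\]
and $N_\theta=n/2+\Sigma_1\cos2\theta+\Sigma_2\sin2\theta$. Expand $B=\sum b_{\ell\mu}T_{\ell\mu}$ in the orthonormal spherical tensors with $|\mu|\le\ell\le n$. The operators commuting with $N_\theta$ are spanned by the rotated tensors $\sum_\mu e^{-2i\mu\theta}d^\ell_{\mu0}(\pi/2)T_{\ell\mu}$, one for each $\ell$, where $d^\ell$ is the Wigner matrix. Hence Eq.~(\ref{planch}) equals
\[
\frac1{2\pi}\sum_{\ell,\mu}d^\ell_{\mu0}(\pi/2)^2\,|b_{\ell\mu}|^2 .
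\]
Each $T_{\ell\mu}$ is a symmetrized solid harmonic in the generators. Transposition fixes $\Sigma_1$ and $\Sigma_2$ and reverses $\Sigma_3$, so it multiplies $T_{\ell\mu}$ by $(-1)^{\ell+\mu}$. Since $B$ is symmetric, only the terms with $\ell+\mu=2i$ and $\ell-\mu=2j$ even occur. For these,
\[
d^\ell_{\mu0}(\pi/2)^2=4^{-\ell}\binom{2i}{i}\binom{2j}{j}\ge\frac1{(2i+1)(2j+1)}\ge\frac1{(n+1)^2},
\]
which proves Eq.~(\ref{frame}).
\end{proof}

\subsection{Frozen core and active space}
Let $h_0=\frac12(-\nabla^2+|\vec x|^2)-n-\frac32$ in three dimensions. The oscillator levels below $n$ have negative energy and form the \textit{core}. Level $n$ has energy zero and forms the \textit{shell}, which contains $\cS_n$. Choose $N_e=2\binom{n+2}{3}+\nu$. Let $\Pi_0$ project onto the states with a doubly occupied core and $\nu$ electrons in the shell. These are the ground states of $\hat h_0$, and we call their energy $E_c$.

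\begin{lemma} \label{lem:active}
One can compute a real smooth function $W$ on $\mathbb R^3$ and a number $e_W$ with the following properties. The compression $H_W$ of $\hat W+V_{ee}$ to the range of $\Pi_0$ is such that $(H_W-e_W)/s$ $(3\epsilon,\Gamma-\epsilon)$-reproduces $H$, through the isometry that fills the core and uses the orbitals $\varphi_p$. The radius of the support of $W$, its derivatives up to second order, and $|e_W|$ are at most $\poly$.
\end{lemma}
\begin{proof}
For any potential $W$, the operator $H_W$ is the energy of the core plus the compression of $\hat W+\hat F+V_{ee}$ to $\nu$ electrons in the shell. Here $F$ is the Coulomb and exchange operator of the core, which is real, symmetric, and spin independent. The compressions of $F$ and $V_{ee}$ have norm at most $\poly$, by Hardy's inequality.

Let $P_a$ project onto the $\varphi_p$, and regard $h$ as an operator on their span. Apply Lemma~\ref{lem:one} to
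\[
A=s\,h-P_aFP_a+\Lambda(1-P_a),
\]
and set $W_0=w(x,y)+\Lambda'(z^2-\frac12)$ with $\Lambda+\|w\|_\infty\le\Lambda'\le\poly$. On the shell, $z^2-\frac12$ compresses to the number $N_z$ of quanta along $z$, and $w$ commutes with $N_z$. The subspace $N_z=0$ is $\cS_n$. The compression of $W_0$ to the shell is therefore $s\,h-P_aFP_a$ on the active orbitals, plus an operator $A'\ge\Lambda$ on their orthogonal complement.

Up to a constant, $H_{W_0}=\hat A'+Y$, where $\|Y\|\le\poly$ independently of $\Lambda$. The kernel of $\hat A'$ consists of the states whose $\nu$ electrons are all active, and $Y$ compresses there to $s\hat h+V_{act}$. Lemmas~\ref{lem:proj} and~\ref{lem:two} give a $(2\epsilon,\Gamma)$-reproduction for some $\Lambda\le\poly$.

Finally, let $W$ be $W_0$ multiplied by a smooth cutoff that equals one for $|\vec x|\le r_0$ and zero for $|\vec x|\ge2r_0$. The low oscillator orbitals have polynomially bounded moments, so $\|H_W-H_{W_0}\|\le\poly/r_0^2$. This is below $s\epsilon$ for some $r_0\le\poly$.
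\end{proof}

\subsection{Nuclear coordinates}
It remains to produce $h_0+\lambda W$ from protons. Let $\lambda$ be the inverse of a large integer. It is chosen last, and $\poly$ does not depend on it. Measuring lengths in units of $\lambda$ gives
\[
\lambda^2H_e=\sum_i\Big(-\frac12\nabla_i^2+v(\vec x_i)\Big)+\lambda V_{ee},\qquad v(\vec x)=-\sum_I\frac{\lambda}{|\vec x-\vec X_I/\lambda|}.
\]
Put $\rho_*=3/(4\pi)$ and $a=(\lambda/\rho_*)^{1/3}$. Take a cube $[-b,b]^3$, with $1/\lambda\le b\le2/\lambda$, that is tiled by cells of side $a$ centered at points $\vec Y\in a\mathbb Z^3$. Place one proton in each cell, at
\begin{equation} \label{nuclei}
\vec X/\lambda=\vec Y+\lambda\vec d(\vec Y),\qquad\vec d=-\tfrac13\nabla W .
\end{equation}
There are at most $C\lambda^{-4}$ protons. For small $\lambda$ they are distinct, and the cube contains the support of $W$.

Write $v=v_c+v_1+v_2$. Here $v_c$ is the potential of the uniform charge density $\rho_*$ on the cube, $v_c+v_1$ is that of the undisplaced lattice, and $v_2$ is due to the displacement. Let $P$ project onto the oscillator levels up to $n$. Below, $g$ is a product of two oscillator orbitals from these levels, so its weighted norms and derivatives of any fixed order are at most $\poly$.

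\textit{Uniform cube.} Inside the cube $\nabla^2v_c=3$. Cubic symmetry and scaling give
\[
\big|v_c(\vec x)-v_c(0)-\tfrac12|\vec x|^2\big|\le C|\vec x|^4/b^2 .
\]
For $|\vec x|\le b/2$ this is Taylor's theorem, and elsewhere it follows from $|v_c|\le Cb^2$. The derivative $\partial_xv_c$ is the difference of the potentials of two opposite faces and has the sign of $x$, and likewise for $y$ and $z$. Thus $v_c$ increases along rays, and for every $r>0$,
\begin{equation} \label{ray}
v_c(\vec x)-v_c(0)\ge\tfrac12\min(|\vec x|,r)^2-Cr^4/b^2 .
\end{equation}

\textit{Lattice.} We have $v_1=-\lambda\sum_{\vec Y}u_a(\vec x-\vec Y)$, where $u_a(\vec x)=u(\vec x/a)/a$ and
\[
u(\vec x)=\frac1{|\vec x|}-\int_{[-1/2,1/2]^3}\frac{d\vec x'}{|\vec x-\vec x'|}.
\]
The multipoles of order at most three vanish by neutrality and symmetry, so $|u|\le C|\vec x|^{-1}(1+|\vec x|)^{-4}$. Also $\int u=\frac16\int|\vec x|^2\nabla^2u=\pi/6$. It follows that $|v_1|\le C\lambda/\mathrm{dist}(\vec x,a\mathbb Z^3)$. In a cell centered at $\vec Y$, the local Hardy inequality bounds $\int|f|^2/|\vec x-\vec Y|$ by $C\int(|f|^2/a+a|\nabla f|^2)$. Summing over all cells gives
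\begin{equation} \label{v1form}
|\bra{f}v_1\ket{f'}|\le Ca^2\|f\|_{H^1}\|f'\|_{H^1}.
\end{equation}
The action on smooth densities is smaller. With $G=g*u_a$, we have $\int gv_1=-\lambda\sum_{\vec Y}G(\vec Y)$. Since $|G(\vec Y)|\le\poly\,|\vec Y|^{-5}$ outside the cube, extending the sum to $a\mathbb Z^3$ costs at most $\poly/b^2$. The Fourier transform of $G$ is at most $\poly\,a^2|\vec k|^{-4}$, and $\int G=(\pi a^2/6)\int g$. Poisson summation therefore yields
\begin{equation} \label{v1smooth}
\int gv_1=-\frac{a^2}8\int g+O(\poly\,a^6).
\end{equation}

\textit{Displacement.} Move each proton along a straight segment and apply Hardy's inequality. At most $\poly/\lambda$ protons move, so
\begin{equation} \label{v2form}
|\bra{f}v_2\ket{f'}|\le4\lambda^2\sum_{\vec Y}|\vec d(\vec Y)|\,\|\nabla f\|\|\nabla f'\|\le\poly\,\lambda\,\|f\|_{H^1}\|f'\|_{H^1}.
\end{equation}
Let $U_g=g*|\vec x|^{-1}$, whose derivatives up to second order are at most $\poly$. A Taylor expansion, a Riemann sum, and $-\nabla^2U_g=4\pi g$ give
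\begin{align}
\int gv_2&=-\lambda^2\sum_{\vec Y}\vec d\cdot\nabla U_g(\vec Y)+O(\poly\,\lambda^2)\notag\\
&=\frac\lambda{4\pi}\int\nabla W\cdot\nabla U_g+O(\poly\,\lambda a)=\lambda\int gW+O(\poly\,a^4). \label{v2smooth}
\end{align}
We round the positions in Eq.~(\ref{nuclei}) to rationals within $\lambda^6$. By the argument for Eq.~(\ref{v2form}), this adds a form bounded by $C\lambda^3\|f\|_{H^1}\|f'\|_{H^1}$, which all these estimates absorb.

\textit{One-electron operator.} Put $h_1=-\frac12\nabla^2+v-v_c(0)+\frac18a^2-n-\frac32$. For $f=Pf$ and $f'=P^\perp f'\in H^1$, the estimates above give
\begin{align}
\|P(h_1-h_0-\lambda W)P\|&\le\poly\,a^4, \label{low}\\
|\bra{f'}h_1\ket f|&\le\poly\,a^2\|f\|\|f'\|_{H^1}. \label{cross}
\end{align}
For small $\lambda$ we also claim that
\begin{equation} \label{high}
\bra{f'}h_1\ket{f'}\ge\frac12\|f'\|^2+\frac{\|f'\|_{H^1}^2}{400n}.
\end{equation}
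Let $h_r$ be $h_0$ with $|\vec x|$ replaced by $\min(|\vec x|,r)$. Take a partition $\zeta_1^2+\zeta_2^2=1$ with $\zeta_1=1$ for $|\vec x|\le r/2$, $\zeta_1=0$ for $|\vec x|\ge r$, and $|\nabla\zeta_i|\le C/r$. The IMS localization formula gives
\[
\bra{f'}h_r\ket{f'}\ge\bra{\zeta_1f'}h_0\ket{\zeta_1f'}+\Big(\frac{r^2}8-n-\frac32\Big)\|\zeta_2f'\|^2-\frac C{r^2}\|f'\|^2 .
\]
Now $h_0\ge1-(n+1)P$, and $\|P\zeta_1f'\|=\|P(1-\zeta_1)f'\|\le C\sqrt n\,\|f'\|/r$. For $r$ a large constant times $n$, we obtain $\bra{f'}h_r\ket{f'}\ge\frac34\|f'\|^2$. Averaging this with $h_r\ge-\frac12\nabla^2-n-\frac32$, the latter with weight $1/(100n)$, gives
\[
\bra{f'}h_r\ket{f'}\ge0.7\,\|f'\|^2+\frac{\|\nabla f'\|^2}{200n}.
\]
Together with Eqs.~(\ref{ray}), (\ref{v1form}), and (\ref{v2form}), this proves Eq.~(\ref{high}). Completing the square in Eqs.~(\ref{low})--(\ref{high}), we find
\begin{equation} \label{onebody}
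h_1\ge Ph_0P+\tfrac12P^\perp+\lambda PWP-\poly\,a^4 .
\end{equation}

\textit{Many-electron operator.} Let $H'=(\hat h_1-E_c)/\lambda+V_{ee}$, so that $H_e$ equals $H'/\lambda$ plus a computable constant. The operator $Ph_0P+\frac12P^\perp$ is at most $-1$ on the core, zero on the shell, and $\frac12$ elsewhere. Summing Eq.~(\ref{onebody}) over the electrons and using $\lambda=\rho_*a^3$ gives
\[
H'\ge\frac{\Pi_0^\perp}{2\lambda}+\widehat{PWP}+V_{ee}-\poly\,a .
\]
Here $V_{ee}\ge0$, and $\|V_{ee}\Pi_0\|\le\poly$ by Hardy's inequality. Lemma~\ref{lem:proj} thus applies to the right-hand side with $\Pi=\Pi_0$ and $\beta\le\poly$. By Eq.~(\ref{low}), the compression of $H'$ itself differs from $H_W$ by at most $\poly\,a$. Consequently, for a sufficiently small inverse polynomial $\lambda$, the operator $(H'-e_W)/s$ $(\epsilon,\Gamma)$-reproduces $(H_W-e_W)/s$, and $S=s/\lambda\ge L$. Composing with Lemma~\ref{lem:active} proves Theorem~\ref{thm:univ}. \qed

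\begin{tcolorbox}
In summary, the parameters are fixed in the following order, each polynomial or inverse polynomial in the earlier ones.
\begin{enumerate}
\item The shell index $n$ and the orbitals, which set the two-electron integrals.
\item The penalties $\Lambda$ and $\Lambda'$ and the radius $r_0$, which select the active space.
\item The length scale $\lambda$, which suppresses all higher-order effects.
\end{enumerate}
\end{tcolorbox}

\section{Mapping a Quantum Circuit to an FCI Hamiltonian} \label{sec:circuit}
\subsection{Qubit model}
Fix a problem in BQP and an input of length $k$. The gates NOT, CNOT, and the real rotation by $\arccos(3/5)$ suffice for BQP~\cite{Shi}. Take such a circuit, started in $\ket{0\cdots0}$, whose acceptance probability is $p\ge1/2$ in the yes case and $p\le2^{-k}$ in the no case.

Single out one \textit{carried} qubit, which holds the output at the end, and call the others \textit{data} qubits. A swap consists of three CNOT gates, so we may assume that every gate acts on the carried qubit and on at most one data qubit. The gates then have the form
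\begin{equation} \label{gate}
U_t=G_t\otimes1+G'_t\otimes O_t\qquad(1\le t<T),
\end{equation}
where $G_t$ and $G'_t$ are real $2\times2$ matrices and $O_t$ is a real symmetric operator on one data qubit. Add one more data qubit, the \textit{flag}, on which no gate acts. We assume $T\ge2$ and set
\[
\sigma=\frac\delta{8T^2},\qquad\eta=\frac{\sigma^2}{12},\qquad\epsilon_0=\frac{\delta\eta^2}4 .
\]
Inputs of bounded length can be decided directly, so we may assume $2^{-k}\le\sigma$.

The \textit{head} is a system with a home state $\ket\circ$ and away states $\ket{t,b}$, where $1\le t\le T$ is the time and $b$ is the carried qubit. Let $\Pi_1$ project onto the away states, and let $n_j=\kb1$ on data qubit $j$. Define
\begin{align}
H_0={}&(1-\Pi_1)\sum_jn_j+\sigma\Pi_1+\kb{T,0}\notag\\
&+\sum_{t=1}^{T-1}\big(\kb t+\kb{t+1}-\kbt{t+1}t\,U_t-\kbt t{t+1}\,U_t^T\big).
\end{align}
The state $\Omega=\ket\circ\ket{0\cdots0}$ obeys $H_0\Omega=0$, and $H_0\ge\sigma$ on its orthogonal complement. Let $\Omega'$ be the state with the head in $\ket{1,0}$, the flag in $\ket1$, and all other qubits in $\ket0$. Put $\gamma=\bra{\Omega'}H_0^{-1}\ket{\Omega'}$, with the inverse taken on that complement.

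\begin{lemma} \label{lem:gamma}
$\gamma\ge4T/\delta$ in the yes case, and $\gamma\le2T$ in the no case.
\end{lemma}
\begin{proof}
On the away states, conjugation by $\sum_t\kb t\,U_{t-1}\cdots U_1$ turns $H_0$ into $\sigma+\mathcal L+\kb T\otimes\Pi_{rej}$. Here $\mathcal L$ is the Laplacian of a path with $T$ vertices, and $\Pi_{rej}$ projects onto the inputs that the circuit rejects with certainty. Hence $\gamma=p\gamma_1+(1-p)\gamma_0$, where
\[
\gamma_1=\bra1(\sigma+\mathcal L)^{-1}\ket1,\qquad\gamma_0=\bra1(\sigma+\mathcal L+\kb T)^{-1}\ket1 .
\]
The constant eigenvector of $\mathcal L$ gives $1/(T\sigma)\le\gamma_1\le1/\sigma$. Moreover $0\le\gamma_0\le T$, because $\mathcal L+\kb T$ maps the vector $(T,T-1,\dots,1)$ to $\ket1$. Thus $\gamma\ge1/(2T\sigma)$ in the yes case and $\gamma\le1+T$ in the no case.
\end{proof}

\subsection{Closed-shell encoding}
Give the head and each data qubit a \textit{register} of spatial orbitals, one for each basis state. The orbital for $\ket\circ$, or for $\ket0$ in a data register, is called home. The number $\nu$ of electrons is twice the number of registers. Let $P_r$ project onto the orbitals of register $r$, and $P'_r$ onto those other than home. The penalty
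\begin{equation}
Q=\sum_r\big((\hat P_r-2)^2+\hat P'_r(\hat P'_r-1)\big)=\sum_r\big([P_r|P_r]+[P'_r|P'_r]-3\hat P_r+4\big)
\end{equation}
has nonnegative integer eigenvalues and is of the form (\ref{fci}) up to a constant. In its kernel $\cC$, every register holds two electrons, and at most one of them is away from home.

The space $\cC$ is a tensor product over the registers. The singlets of one register are the doubly occupied home orbital and one singlet for each other orbital $i$. We identify them with the basis states of the head or qubit. There is also one triplet for each $i$. For a real symmetric operator $O$ on the head or qubit, define a one-electron matrix $A(O)$ on its register by
\[
A_{\circ\circ}=O_{\circ\circ}/2,\qquad A_{i\circ}=A_{\circ i}=O_{i\circ}/\sqrt2,\qquad A_{ij}=O_{ij}-\delta_{ij}O_{\circ\circ}/2,
\]
where $\circ$ stands for home. The compression of $\hat A$ acts as $O$ on the singlets. On the triplets it acts as the submatrix $(O_{ij})$ with home deleted, and trivially on the spin.

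By Eq.~(\ref{gate}), $H_0$ is a sum of single-register terms and of products $O\otimes O'$, where $O$ acts only on the away states of the head and $O'$ acts on one data qubit. Represent a single-register term by its one-electron operator. Represent a product, with $A=A(O)$ and $A'=A(O')$, by
\begin{equation}
\frac12\big[\alpha A+A'/\alpha\,\big|\,\alpha A+A'/\alpha\big]=\hat A\hat A'+\frac{\alpha^2}2[A|A]+\frac1{2\alpha^2}[A'|A'].
\end{equation}
The term $[A|A]$ vanishes on $\cC$, since it needs two electrons in the away orbitals of the head. The last term is as small as we like for a polynomial $\alpha$.

Without these last terms, the compression $H_0^\cC$ to $\cC$ equals $H_0$ when all registers are singlets. In every other spin sector it is a compression of $H_0$ to a subspace orthogonal to $\Omega$, tensored with the identity on the spins. Therefore
\begin{equation} \label{H0C}
H_0^\cC\Omega=0,\qquad H_0^\cC\ge\sigma\ \text{ on }\Omega^\perp,\qquad\bra{\Omega'}(H_0^\cC)^{-1}\ket{\Omega'}=\gamma .
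\end{equation}
The state $\Omega$ is now a closed-shell determinant, and $\Omega'$ is a double excitation of it.

We couple these two states by the term $\frac\eta2[B|B]$. Here $B$ is the sum of $A(\kbt{1,0}\circ+\kbt\circ{1,0})$ on the head and $A(\kbt10+\kbt01)$ on the flag. Let $Y$ be the compression of $\frac12[B|B]$ to $\cC$. Moving both electrons of one register leaves $\cC$, so $Y\Omega=\Omega'$. Since $\|B\|=1/\sqrt2$ and only four electrons take part, $\|Y\|\le3$. Put
\[
H^\cC=H_0^\cC+\eta Y .
\]
Add all these terms to a polynomially large multiple of $Q$. By Lemma~\ref{lem:proj}, the result is, up to a constant, an FCI Hamiltonian of polynomial size and coefficients that $(\epsilon_0/2,2)$-reproduces $H^\cC$. Theorem~\ref{thm:univ}, with a polynomial $L\ge2/\epsilon_0$, then gives a molecule such that
\begin{equation} \label{final}
\tilde H=(H_e-E_*)/S\quad\text{$(\epsilon_0,1)$-reproduces}\quad H^\cC,\qquad S\ge1/\epsilon_0 .
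\end{equation}
With $\cV$ the composite isometry, $\Phi=\cV\Omega$ is a closed-shell determinant in the input format. The unit vector $\Phi'=\cV\Omega'$ lies in the span of its double excitations.

\section{Hartree-Fock State and Correlation Energy} \label{sec:HF}
We now prove the hardness part of Theorem~\ref{thm:main}.

\subsection{Ground state}
Let $H^\perp$ be the compression of $H^\cC$ to $\Omega^\perp$. By Eq.~(\ref{H0C}), $H^\perp\ge\sigma-3\eta\ge3\sigma/4$, so the second eigenvalue of $H^\cC$ is at least $3\sigma/4$. Since $H^\cC\Omega=\eta\Omega'$, the lowest eigenvalue $e_0$ is negative and solves
\[
e_0=-\eta^2\bra{\Omega'}(H^\perp-e_0)^{-1}\ket{\Omega'}.
\]
Thus $|e_0|\le2\eta^2/\sigma\le\eta$. On $\Omega^\perp$, the operator $H^\perp-e_0$ differs from $H_0^\cC$ by at most $4\eta$. The resolvent identity gives
\begin{equation} \label{e0}
|e_0+\eta^2\gamma|\le6\eta^3/\sigma^2=\eta^2/2 .
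\end{equation}
By Eq.~(\ref{final}), $\tilde H$ has a simple lowest eigenvalue $\tilde E_0$ within $\epsilon_0$ of $e_0$, and the rest of its spectrum is at least $3\sigma/4-\epsilon_0$. The gap of $H_e$ is therefore at least $S\sigma/2\ge1$. A nondegenerate eigenstate of a spin-free Hamiltonian is a singlet. This proves property 1.

\subsection{Minimization over all determinants}
Equation~(\ref{final}) gives $\bra\Phi\tilde H\ket\Phi\le\epsilon_0$ and
\begin{equation} \label{lower}
\tilde H\ge\tfrac34\sigma\,(1-\kb\Phi)+\eta\,(\kbt\Phi{\Phi'}+\kbt{\Phi'}\Phi)-\epsilon_0 .
\end{equation}
Let $\Xi$ be any normalized determinant of finite energy in the complete basis, and let $w_j$ be the weight of its $j$-fold excitations relative to $\Phi$. A singular value decomposition of the overlap matrix writes $\Xi$, up to a phase, as $\bigwedge_i(u_i\cos\vartheta_i+u'_i\sin\vartheta_i)$. Here the $u_i$ are orthonormal occupied orbitals of $\Phi$ and the $u'_i$ are orthonormal virtual orbitals. If $w_0>0$, then
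\[
w_1=w_0\sum_i\tan^2\vartheta_i,\qquad w_2=w_0\sum_{i<j}\tan^2\vartheta_i\tan^2\vartheta_j .
\]
In all cases, therefore, $w_0w_2\le w_1^2/2\le(1-w_0)^2/2$. Since $|\bkt{\Phi'}\Xi|^2\le w_2$, Eq.~(\ref{lower}) yields
\[
\bra\Xi\tilde H\ket\Xi\ge\big(\tfrac34\sigma-\sqrt2\,\eta\big)(1-w_0)-\epsilon_0\ge-\epsilon_0 .
\]
Hence
\begin{equation} \label{EHF}
E_*-S\epsilon_0\le E_{HF}\le\bra\Phi H_e\ket\Phi\le E_*+S\epsilon_0 .
\end{equation}
If the energy of $\Xi$ is at most that of $\Phi$, the spectral gap gives
\[
1-|\bkt\Xi{\Psi_0}|^2\le\frac{\epsilon_0-\tilde E_0}{\sigma/2}\le\frac{2\epsilon_0+2\eta^2/\sigma}{\sigma/2}\le\frac{5\eta^2}{\sigma^2}\le\delta .
\]
With $\Theta=3T\eta^2S\ge1$, these bounds prove property 2 and the overlap promise.

\subsection{Correlation energy}
By Eqs.~(\ref{e0}) and (\ref{EHF}), both $E_{corr}$ and $E_*-E_0$ lie in the interval $S\eta^2[\gamma-1,\gamma+1]$. By Lemma~\ref{lem:gamma}, they exceed $\Theta/\delta$ in the yes case and are below $\Theta$ in the no case, with a margin of at least $S\eta^2\ge1$. This proves property 3.

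The thresholds $E_a=E_*-\Theta/\delta$ and $E_b=E_*-\Theta$ differ by at least $\Theta$, and the margin allows them and $\Theta$ to be rounded. The reduction runs in polynomial time, so the post-HF problem is BQP-hard. \qed

\section{Quantum Phase Estimation in the Complete Basis Set} \label{sec:qpe}
It remains to show that the problem is in BQP. Basis-set errors for plane waves in a periodic cell are bounded in Ref.~\cite{Berry}. Here we need a statement on $\mathbb R^3$ that also preserves the overlap. In this section, $\poly$ is a polynomial in the input length $\mathcal N$.

Let $H_{osc}$ be the dimensionless $N_e$-electron oscillator for the input width $\lambda$. Let $P_m$ project onto the states in which every electron has level at most $m$, where $m$ is large enough that $P_m\Phi=\Phi$. By Hardy's inequality, the Coulomb terms applied to a state $u$ have norm at most $\poly\,\|\nabla u\|$. It follows that $|E_0|\le\poly$, that $\|\Psi_0\|_{H^2}\le\poly$, and that $0\le H_e-E_0\le\poly\,H_{osc}$.

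Put $u=\zeta\Psi_0$, where $\zeta$ is a smooth radial cutoff on $\mathbb R^{3N_e}$ at radius $r\ge1$. Then
\[
\bra u(H_e-E_0)\ket u=\tfrac12\big\||\nabla\zeta|\Psi_0\big\|^2\le C/r^2,\qquad|\bkt\Phi u|\ge\mathcal N^{-1/2}-\poly/r,
\]
and $\|H_{osc}u\|\le\poly\,r^2$. On the range of $P_m^\perp$ we have $H_{osc}\ge m$, so $\bra{P_m^\perp u}H_{osc}\ket{P_m^\perp u}\le\poly\,r^4/m$. The triangle inequality for the nonnegative form $H_e-E_0$ gives
\[
\bra{P_mu}(H_e-E_0)\ket{P_mu}\le\xi,\qquad\xi=C/r^2+\poly\,r^4/m .
\]
The compression $H_m$ of $H_e$ to the range of $P_m$ is an FCI Hamiltonian with spectrum at or above $E_0$. Let $\Pi$ be its spectral projector for $[E_0,E_0+\epsilon]$, with $\epsilon=10^{-4}$. Then $\|(P_m-\Pi)u\|^2\le\xi/\epsilon$. Since $\bkt\Phi u=\bkt\Phi{P_mu}$,
\[
\|\Pi\Phi\|\ge\mathcal N^{-1/2}-\poly/r-\sqrt{\xi/\epsilon}\ge\tfrac12\mathcal N^{-1/2}
\]
for suitable polynomials $r$ and $m$.

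The Hamiltonian $H_m$ has $O(m^3)$ orbitals and polynomially bounded integrals, which can be computed classically. After the Jordan-Wigner transformation, $\Phi$ is prepared by Givens rotations~\cite{Kivlichan}. Run QPE for $H_m$ on $\Phi$ with precision $\epsilon$ and sufficiently small failure probability, repeat $O(\mathcal N)$ times, and keep the lowest outcome. With probability at least $2/3$, it is within $2\epsilon$ of $E_0$, which decides the problem. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion} \label{sec:conclusion}
The scheme assessed in Ref.~\cite{Shikano}, a classical HF calculation followed by QPE, solves a BQP-complete problem, and this remains true when the basis-set approximation is removed. Unless $\mathrm{BPP}=\mathrm{BQP}$, no classical polynomial-time post-HF method can estimate the correlation energy of every molecule within a constant factor. This holds even for closed-shell molecules whose HF state is supplied and has $99.9\%$ fidelity with the ground state. A large HF weight is therefore no guarantee that the correlation energy is classically accessible.

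Theorem~\ref{thm:univ} can be used independently, because it transfers a property of any finite FCI Hamiltonian with real orbitals to the continuum. Applied to the Hubbard instances of Ref.~\cite{OGorman}, for example, it gives another proof of the QMA-hardness of Ref.~\cite{OpenAI}.

These are worst-case statements. Our molecules are highly charged cations with closely packed protons, and the polynomials in the reduction have large degree. Their energy scale grows with the input, so chemical accuracy is an inverse polynomial relative precision. The results are thus consistent with the classical algorithm of Ref.~\cite{GL} for constant relative precision. They do not cover neutral molecules near equilibrium, for which the size of the quantum advantage is a separate question.

\end{document}
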